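# Statistical Age-of-Information Bounds by Conditioning: How Much Service Do the Arrivals Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the statistical age-of-information bound of Fidler, Champati, Widmer, and Noroozi for G|G|1 systems. The bound has two Stieltjes convolutions, one for queueing and one for idle waiting. The existing proof obtains them by two different arguments, constructs random variables for both arrivals and service, and imports a lemma on independent sums. We instead hold the arrivals fixed. Their sample path determines two straight lines, and the age target is met whenever the service stays above both. The definition of a service envelope bounds the probability of falling below either line, and one exchange of integrals produces both convolutions. The theorem is obtained with unchanged hypotheses and constants. The known bounds for constant rate service and periodic arrivals follow by substitution, and the argument extends to parallel channels with dependent arrival streams.

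## I. Introduction

A monitor that tracks a remote process can only act on the samples that have reached it. The time since the newest of these samples was generated is called the age-of-information, or age [1], [2]. Applications with deadlines need to know how likely the age is to exceed a threshold. Its distribution is available for a number of queues [3], and the network calculus supplies tail bounds for wider classes of systems [4], [5].

Fidler, Champati, Widmer, and Noroozi [6, Th. 1] proved such a bound for independent arrival and service processes that are specified only by statistical envelopes. It covers channels with memory, and it underlies their comparison of single and parallel systems.

Their proof, which is the only one we know of, first transfers the service envelope to the packetized system. It then treats queueing by expanding a supremum into an arrival part, a service part, and a constant. Idle waiting is treated by a second argument, based on the lengths of intervals without arrivals and without service. Each argument ends with an application of [7, Lem. 6.1] and a limit.

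Our contribution is a proof in which the service needs no analysis of its own. An envelope holds for every value of its burstiness parameter. By independence, we may therefore choose that parameter after looking at the arrivals. With the right choice, the envelope definition already bounds the conditional probability of a stale monitor, and it remains only to average. Queueing and idle waiting become two instances of one calculation. The only tools are conditioning, the union bound for two events, and Tonelli's theorem.

Sec. II fixes the model. Sec. III states the theorem and its special cases, and Sec. IV applies the method to parallel systems. Sec. V compares it with earlier work and Sec. VI concludes. All proofs are in Sec. VII.

## II. Min-plus Model of Age

We work in the model of [5], [6].

### A. Age from cumulative functions

Let $A(t)$ and $D(t) \le A(t)$ count the bits that have entered and left a lossless first-come first-served system by time $t \ge 0$. Both functions are non-decreasing and right-continuous, and they start at zero. We write $A(\tau,t) = A(t)-A(\tau)$. Packet lengths lie between $l_{\min} > 0$ and $l_{\max}$.

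If packet $n$ is the last one delivered by time $t$, then $D(t)$ is the total length of packets $1,\dots,n$. The function $A$ first reaches this level when packet $n$ is generated. The age is thus

$$
\Delta(t) = t - \inf\{s \ge 0 : A(s) \ge D(t)\}. \tag{1}
$$

Hence $\Delta(t) > x$ if and only if $D(t) \le A(s)$ for some $s \in [0,t-x)$. These events increase with $s$, so for $t > x$

$$
\mathsf{P}[\Delta(t) > x] = \lim_{s \uparrow t-x} \mathsf{P}[D(t) \le A(s)]. \tag{2}
$$

For $t = x$ the left side is zero.

### B. Service characterization

The system is a server with service process $S(\tau,t) \ge 0$, followed by a packetizer [8]. As in [6, Sec. III-C], this is expressed by

$$
D(t) \ge \inf_{\tau \in [0,t]} \bigl\{ A(\tau) + [S(\tau,t) - l_{\max}]_+ \bigr\}, \tag{3}
$$

where $[y]_+ = \max\{0,y\}$. We do not require $S$ to be additive, monotone, or stationary. As usual, suprema of the processes over time are taken to be measurable.

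## III. Statistical Age Bounds

We first restate the envelopes and the main theorem of [6].

**Definition 1 (Statistical Envelopes).** Let all rates $\rho$ be positive, and let all profiles $\varepsilon$ be non-negative, non-increasing, and continuous on $[0,\infty)$. The pair $(\rho_S,\varepsilon_S)$ is a lower service envelope if for all $t,b \ge 0$

$$
\mathsf{P}[\exists \tau \in [0,t] : S(\tau,t) < \rho_S(t-\tau) - b] \le \varepsilon_S(b). \tag{4}
$$

The arrivals have upper envelope $(\rho_A,\overline{\varepsilon}_A)$ and lower envelope profile $\underline{\varepsilon}_A$ if for all $t,b,u \ge 0$

$$
\mathsf{P}[\exists \tau \in [0,t] : A(\tau,t) > \rho_A(t-\tau) + b] \le \overline{\varepsilon}_A(b), \tag{5}
$$

$$
\mathsf{P}[\exists \tau > t+u : A(t,\tau) < l_{\min}] \le \underline{\varepsilon}_A(u). \tag{6}
$$

In [6, Def. 1], (4) is written with a positive part and (6) with an indicator. The events are the same, since $S \ge 0$ and $A$ is non-decreasing.

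For a non-decreasing, right-continuous function $g$ that vanishes on negative arguments, the Stieltjes convolution is

$$
f \ast g(z) = \int_{[0,z]} f(z-y)\,dg(y).
$$

The integral includes the mass $g(0)$ at the origin. Omitting that mass would only weaken the following bound, so both conventions are covered.

**Theorem 1 (Statistical Age Bound [6, Th. 1]).** *Let (3) hold with independent $A$ and $S$. Let the arrivals satisfy (5) and (6), and let $(\rho_S,\varepsilon_S)$ and $(\rho_S',\varepsilon_S')$ be lower service envelopes with $\rho_A \le \rho_S$. Put $\varepsilon_T(u) = \varepsilon_S'(\rho_S' u)$. Then, for $t \ge x \ge l_{\max}/\min\{\rho_S,\rho_S'\}$,*

$$
\begin{aligned}
\mathsf{P}[\Delta(t) > x] \le{}& 1 - [1-\overline{\varepsilon}_A]_+ \ast [1-\varepsilon_S]_+(\rho_S x - l_{\max}) \\
&+ 1 - [1-\underline{\varepsilon}_A]_+ \ast [1-\varepsilon_T]_+(x - l_{\max}/\rho_S').
\end{aligned}
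$$

We abbreviate the right side as $\sum_{j=1}^2 \bigl(1 - F_j \ast G_j(z_j)\bigr)$, where

$$
\begin{aligned}
F_1 &= [1-\overline{\varepsilon}_A]_+, & G_1 &= [1-\varepsilon_S]_+, & z_1 &= \rho_S x - l_{\max}, \\
F_2 &= [1-\underline{\varepsilon}_A]_+, & G_2 &= [1-\varepsilon_T]_+, & z_2 &= x - l_{\max}/\rho_S'.
\end{aligned}
$$

We set $G_j = 0$ on $[-\infty,0)$.

The proof reads $z_j$ as a budget. Seen from a time $s < t-x$, the arrivals use up part of each budget:

1. The backlog $X_1$ that they would leave at time $s$ on a link of rate $\rho_S$ is charged to $z_1$.
2. The wait $X_2$ from $s$ until the next update is charged to $z_2$.

The remainder $z_j - X_j$ is the shortfall that the service can afford. Given the arrivals, the service stays within it with probability at least $G_j(z_j - X_j)$. Averaging over the arrivals gives the convolution.

The next two results are [6, Cor. 2 and 3], where each is proved by a separate variation of the main proof. Here they follow by substitution.

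**Corollary 1 (Constant Rate Service).** *Let (3), (5), and (6) hold with $S(\tau,t) = r(t-\tau)$ and $\rho_A \le r$. For $t \ge x \ge l_{\max}/r$,*

$$
\mathsf{P}[\Delta(t) > x] \le \overline{\varepsilon}_A(rx - l_{\max}) + \underline{\varepsilon}_A(x - l_{\max}/r).
$$

**Corollary 2 (Periodic Arrivals).** *Let the service be as in Th. 1, and let $A(t) = l\lfloor (t+o)/w \rfloor$ with packet length $l$, period $w$, offset $o \in [0,w)$, and $l/w \le \rho_S$. For $t \ge x \ge w + l/\min\{\rho_S,\rho_S'\}$ and $\varphi = (t-x+o) \bmod w$,*

$$
\mathsf{P}[\Delta(t) > x] \le \varepsilon_S\bigl(\rho_S x - l - [l-\rho_S\varphi]_+\bigr) + \varepsilon_S'\bigl(\rho_S'(x-w+\varphi) - l\bigr).
$$

## IV. Parallel Systems with Dependent Arrivals

A monitor that is fed by $k$ subsystems has age $\min_i \Delta_i(t)$ [9], [6, Sec. II]. For independent subsystems, the bounds of Th. 1 can be multiplied. Round robin splitting of Poisson arrivals makes the streams dependent, and [6, Sec. VI-B] evaluates this case by simulation. Once all streams are held fixed, however, only the independence of the channels matters.

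**Corollary 3 (Dependent Arrival Streams).** *Let each of $k$ subsystems satisfy the hypotheses of Th. 1, with common parameters. Suppose that $S_1,\dots,S_k$ and the vector $(A_1,\dots,A_k)$ are mutually independent. Put $H_j = 1-(1-G_j)^k$. For $t$ and $x$ as in Th. 1,*

$$
\mathsf{P}\Bigl[\min_i \Delta_i(t) > x\Bigr] \le 2^{k-1} \sum_{j=1}^2 \bigl(1 - F_j \ast H_j(z_j)\bigr).
$$

Apart from the prefactor, the effect of $k$ channels is to raise the service profiles to the $k$th power. The streams may depend on each other in any way, which admits round robin and replication. Policies that observe the channels, such as join the shortest queue, are excluded.

## V. Related Works

Our proof builds on two works. Noroozi and Fidler [5] introduced the min-plus form of the age and the lower arrival envelope. They also split the infimum in (3) at the reference time [5, Eq. 6]. For a latency-rate server with rate $c$ and latency $t_0$, and fixed envelope parameters $b$ and $u$, they obtained the age bound $\max\{b/c,u\}+t_0$ [5, Eq. 25]. The sample path step of our proof is a version of this argument with two rates, and with parameters read off the arrivals.

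Fidler et al. [6] brought in the independence of arrivals and service, and Th. 1 is their result. Our $X_1$ and $X_2$ are minor variants of their $Y_A$ and $Z_A$, and we keep their union bound over two events. The difference is that we apply the service envelope conditionally, with a parameter that depends on the arrivals. This has the following effect.

| | Proof in [6] | Proof in Sec. VII |
|---|---|---|
| Random variables constructed | two for arrivals, two for service | two for arrivals |
| Envelope of the packetized service | derived first, [6, Cor. 1] | not needed |
| Queueing and idle terms | two different arguments | one argument |
| Imported lemma | [7, Lem. 6.1], used twice | none |
| Limits | one in each convolution | only the monotone limit (2) |

Stieltjes convolutions are the established way to exploit independence in the stochastic network calculus [7], [10]. The lemma used in [6] states that the sum of two independent non-negative variables with tail bounds $f$ and $g$ has tail bound $1-[1-f]_+ \ast [1-g]_+$. Its role is taken here by the one-line calculation (11), which is proved in full. Conditioning and this exchange of integrals are standard techniques, and we claim only their use to shorten the proof.

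Related views of the age appear in time-stamp models. Champati et al. [4] bound the age through the departure of a tagged update. Zhong et al. [11] write the peak age as a service time plus the maximum of a sojourn time and an inter-arrival time. Cao [12] uses the time until the first fresh delivery to study finite buffers. These works do not treat the envelope model of Th. 1.

## VI. Conclusions

For given arrivals, a sufficient condition for a small age is that the service stays above two lines. Service envelopes bound exactly this kind of event, so the theorem of [6] reduces to a sample path inequality and an average. The same conditional estimate covers periodic arrivals and parallel channels with dependent inputs.

## VII. Appendix

**Proof of Th. 1.** By (2), it suffices to bound $\mathsf{P}[D(t) \le A(s)]$ for a fixed $s \ge 0$ with $\delta := t-x-s > 0$. Define the non-negative variables

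$$
X_1 = \sup_{\tau \in [0,s]} \{A(\tau,s) - \rho_S(s-\tau)\}, \qquad X_2 = \inf\{u \ge 0 : A(s,s+u) \ge l_{\min}\},
$$

with $\inf \emptyset = \infty$. Since $\rho_A \le \rho_S$, the event $X_1 > b$ implies the event in (5) at time $s$. Likewise, $X_2 > u$ implies the event in (6) at time $s$. Thus

$$
\mathsf{P}[X_j \le y] \ge F_j(y) \quad \text{for } y \ge 0. \tag{7}
$$

Let $V_j$ be the event that the service falls below the $j$th of two lines:

$$
\begin{aligned}
V_1 &= \{\exists \tau \in [0,t] : S(\tau,t) - l_{\max} < X_1 + \rho_S(t-x-\tau)\}, \\
V_2 &= \{\exists \tau \in [0,t] : S(\tau,t) - l_{\max} < \rho_S'(t-x+X_2-\tau)\}.
\end{aligned}
$$

If neither event occurs, then for every $\tau \in [0,t]$ the following lower bounds hold:

$$
\begin{array}{l|c|c|c}
 & A(\tau)-A(s) & [S(\tau,t)-l_{\max}]_+ & \text{sum} \\ \hline
\tau \le s & -X_1-\rho_S(s-\tau) & X_1+\rho_S(t-x-\tau) & \rho_S\delta \\
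s < \tau \le s+X_2 & 0 & \rho_S'(t-x+X_2-\tau) & \rho_S'\delta \\
\tau > s+X_2 & l_{\min} & 0 & l_{\min}
\end{array} \tag{8}
$$

In that case (3) gives $D(t)-A(s) \ge \min\{\rho_S\delta,\rho_S'\delta,l_{\min}\} > 0$. Hence

$$
\{D(t) \le A(s)\} \subseteq V_1 \cup V_2. \tag{9}
$$

Now $V_1$ is the event in (4) with $b = z_1-X_1$, and $V_2$ is that event for the envelope $(\rho_S',\varepsilon_S')$ with $b = \rho_S'(z_2-X_2)$. Given $A$, these parameters are constants, and by independence $S$ keeps its distribution. So

$$
\mathsf{P}[V_j \mid A] \le 1 - G_j(z_j-X_j), \tag{10}
$$

where the bound is trivial if $X_j > z_j$. By Tonelli's theorem and (7),

$$
\mathsf{E}[G_j(z_j-X_j)] = \mathsf{E}\int_{[0,z_j]} 1_{\{X_j \le z_j-y\}}\,dG_j(y) = \int_{[0,z_j]} \mathsf{P}[X_j \le z_j-y]\,dG_j(y) \ge F_j \ast G_j(z_j). \tag{11}
$$

Thus $\mathsf{P}[V_j] \le 1 - F_j \ast G_j(z_j)$, and the theorem follows from (9). ∎

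**Proof of Cor. 1.** In Th. 1, take $\rho_S = \rho_S' = r$ and $\varepsilon_S = \varepsilon_S' = 0$. Then $dG_j$ is the unit mass at the origin, so $F_j \ast G_j = F_j$. ∎

**Proof of Cor. 2.** Statements (9) and (10) do not use the arrival envelopes, so we can insert $X_1$ and $X_2$ directly. With $\varphi_s = (s+o) \bmod w$, we have $X_2 = w-\varphi_s$. An interval $(\tau,s]$ that contains $m \ge 1$ packets has length at least $\varphi_s+(m-1)w$. Since $l \le \rho_S w$, this gives $X_1 \le [l-\rho_S\varphi_s]_+$.

Let $h(\varphi)$ denote the claimed bound as a function of $\varphi \in [0,w]$. The condition on $x$ keeps both profile arguments non-negative, and $h$ is continuous and non-increasing. By (9) and (10), $\mathsf{P}[D(t) \le A(s)] \le h(\varphi_s)$. As $s \uparrow t-x$, the phase $\varphi_s$ tends to $\varphi$ if $\varphi > 0$, and to $w$ if $\varphi = 0$. In either case the limit in (2) is at most $h(\varphi)$. ∎

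**Proof of Cor. 3.** As in (2), it suffices to fix $s \in [0,t-x)$ and bound the probability that $D_i(t) \le A_i(s)$ for all $i$. Define $X_{ij}$ and $V_{ij}$ for subsystem $i$ as in the proof of Th. 1, and put $p_{ij} = 1-G_j(z_j-X_{ij})$.

Given $(A_1,\dots,A_k)$, the events $V_{i1} \cup V_{i2}$ are independent across $i$. By (9) and (10), the conditional probability in question is at most

$$
\prod_{i=1}^k (p_{i1}+p_{i2}) \le \frac{1}{k}\sum_{i=1}^k (p_{i1}+p_{i2})^k \le \frac{2^{k-1}}{k}\sum_{i=1}^k \bigl(p_{i1}^k+p_{i2}^k\bigr).
$$

The first inequality is that of the arithmetic and geometric means, and the second is convexity. Since $p_{ij}^k = 1-H_j(z_j-X_{ij})$, calculation (11) with $H_j$ in place of $G_j$ gives $\mathsf{E}[p_{ij}^k] \le 1-F_j \ast H_j(z_j)$. Taking expectations yields the claim. ∎
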